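\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\inj}{\textup{-inj}}
\newcommand{\cof}{\textup{-cof}}
\newcommand{\proj}{\textup{-proj}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lan}{Lan}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title{The small object argument for arbitrary classes of maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
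Chorny's generalized small object argument factors maps with respect to a proper class, given a smallness condition and a solution set condition. The factorization is functorial if the solution sets are. We determine which of these hypotheses are needed. The functoriality hypothesis is redundant in every complete, cocomplete, well-powered and co-well-powered category. In locally presentable categories all the hypotheses are redundant if and only if the weak Vop\v{e}nka principle holds: under this principle every class of maps generates a functorial weak factorization system. If the principle fails, then neither condition can be omitted, and some weak factorization system on a locally presentable category has no functorial factorization.

As applications, the weak Vop\v{e}nka principle implies that every cotorsion pair over every ring is complete, and it is equivalent to the existence of Bousfield localizations at arbitrary classes of maps.
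\end{abstract}

\maketitle

\section{Introduction}

The factorizations in a model category are usually produced by Quillen's small object argument \cite{Quillen}, which requires a \emph{set} of generating maps. Often no such set is available. This happens in equivariant model structures on diagrams, in localizations at proper classes, and for many classes defined by a left lifting property. One then has to ask whether factorizations exist, and whether they can be made functorial, as the axioms of \cite{Hirschhorn, Hovey} require.

Let $I$ be a class of maps in a category $\cat C$. We write $I\inj$ and $I\proj$ for the maps with the right and the left lifting property with respect to $I$, and $I\cof=(I\inj)\proj$. We say that $I$ \emph{generates a (functorial) weak factorization system} if the maps of $\cat C$ factor (functorially) as a map in $I\cof$ followed by a map in $I\inj$. Consider the following conditions, in which $\Map\cat C$ is the category of maps and commutative squares.
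\begin{enumerate}
\item[(1)] For some cardinal $\kappa$, all domains of maps in $I$ are $\kappa$-small relative to $I\cof$.
\item[(2)] Each map $f$ receives a morphism $t_f\colon S(f)\to f$ in $\Map\cat C$, with $S(f)\in I\cof$, through which all morphisms $i\to f$ with $i\in I$ factor.
\item[(2F)] Condition (2) holds with a functor $S$ and a natural transformation $t$.
\end{enumerate}
Chorny \cite[Theorem 1.1]{Chorny} proved that in a cocomplete category a class satisfying (1) and (2) generates a weak factorization system, and that a class satisfying (1) and (2F) generates a functorial one. Our first result says that in the usual categories these two versions of the argument coincide. It needs no large cardinals.

\begin{theorem}[The functorial small object argument]\label{functorial}
Let $\cat C$ be complete, cocomplete, well-powered and co-well-powered. Then \textup{(2)} implies \textup{(2F)} for every class $I$ of maps in $\cat C$. Consequently, a class satisfying \textup{(1)} generates a functorial weak factorization system if and only if it satisfies \textup{(2)}.
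\end{theorem}

This applies to locally presentable categories, to topological spaces, and to their opposites and diagram categories. It is false for general complete and cocomplete categories (Section~\ref{example}).

Our main result removes conditions (1) and (2) as well, and identifies the exact set-theoretic cost of doing so. The \emph{weak Vop\v{e}nka principle} (WVP) of Ad\'amek, Rosick\'y and Trnkov\'a \cite{ART} states that $\Ord^{\mathrm{op}}$ has no full embedding into the category of graphs.

\begin{theorem}[The unrestricted small object argument]\label{main}
The following statements are equivalent, where $\cat C$ ranges over all locally presentable categories.
\begin{enumerate}
\item[(a)] The weak Vop\v{e}nka principle holds.
\item[(b)] Every class of maps in $\cat C$ generates a functorial weak factorization system.
\item[(c)] Every class of maps in $\cat C$ satisfying \textup{(1)} generates a weak factorization system.
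\item[(d)] Every class of maps in $\cat C$ satisfying \textup{(2F)} generates a weak factorization system.
\item[(e)] Every weak factorization system on $\cat C$ has a functorial factorization.
\end{enumerate}
\end{theorem}

\begin{remark}\label{foundations}
We work in G\"odel--Bernays set theory with global choice, and categories are locally small. One may also work in a Grothendieck universe $V_\delta$, where WVP holds exactly when $\delta$ is a Woodin cardinal \cite{Wilson}. In particular WVP is much weaker than Vop\v{e}nka's principle.

Following \cite{CoxRosicky}, call $(\cat L,\cat R)$ a \emph{saturated pair} if $\cat L=\cat R\proj$ and $\cat R=\cat L\inj$. Statement (b) says that every saturated pair is a functorial weak factorization system. This property is self-dual, and it applies to every left class of the form $P\proj$. Thus (b) also contains a cosmall object argument with no cosmallness hypothesis.
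\end{remark}

Earlier refinements of Quillen's argument, such as \cite{AHRT, Garner}, retain a smallness assumption on the generators. Chorny and Rosick\'y \cite{ChornyRosicky} observed that factorizations of Chorny's type in class-locally presentable categories can be made functorial on each small subcategory of maps. Barnea and Schlank \cite{BarneaSchlank} obtained functorial factorizations in the strict model structure on pro-categories, a case which our results do not address.

The closest predecessors of Theorem~\ref{main} concern objects rather than maps. WVP is equivalent to the reflectivity of all orthogonality classes in locally presentable categories \cite[\S6.D]{AR}. By \cite{ARinj} and Wilson's theorem \cite{Wilson}, it is also equivalent to the weak reflectivity of all injectivity classes. However, a weak reflection need not belong to $I\cof$, and that construction is not functorial. Cox and Rosick\'y \cite{CoxRosicky} asked whether $P\proj$ is the left class of a weak factorization system for every \emph{set} $P$ of maps in a locally presentable category. Theorem~\ref{main} gives a positive answer under WVP, even for proper classes.

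We give two applications. Left proper combinatorial model categories have left Bousfield localizations at all classes under Vop\v{e}nka's principle \cite{RosickyTholen, CasacubertaChorny}. Casacuberta and Guti\'errez \cite{CG} proved that WVP is equivalent to the existence of such localizations in presentable $\infty$-categories. For model categories they obtained from WVP a semi-model structure, without functorial factorizations, when all objects are cofibrant. Theorem~\ref{bousfield} removes these restrictions, does not assume cofibrant generation, and covers right localizations too.

Salce \cite{Salce} asked whether all cotorsion pairs of abelian groups are complete. A negative answer is consistent \cite{EklofShelah}. Cox \cite{Cox} obtained a positive answer over hereditary rings from Vop\v{e}nka's principle together with diamond principles, and asked whether an incomplete cotorsion pair over some ring can be constructed in ZFC. By Theorem~\ref{salce} it cannot, provided that WVP is consistent.

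\medskip
\noindent\textbf{Organization of the paper.}
Theorem~\ref{functorial} is proved in Section~\ref{proof1}, and Section~\ref{example} shows that it needs some hypothesis on the category. After the set-theoretic preliminaries of Section~\ref{prelim}, we prove (a)$\Rightarrow$(b) of Theorem~\ref{main} in Section~\ref{proof2}. Statement (b) plainly implies (c), (d) and (e). Section~\ref{necessity} refutes each of these three when (a) fails. The applications are in Section~\ref{applications}.

\section{Proof of the functorial small object argument}\label{proof1}

Let $\cat K$ be a complete, cocomplete, well-powered and co-well-powered category, which we replace by a skeleton. Every map in $\cat K$ factors, uniquely up to isomorphism, as a strong epimorphism followed by a monomorphism \cite[\S4.4]{Borceux}. The middle object is the \emph{image}, and \emph{quotient} will mean strong quotient.

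The objects obtained from an object $X$ by finitely many passages to subobjects and quotients form a set. The supremum of their set-theoretic ranks is the \emph{size} $|X|$. We need only two properties: size does not increase on passing to a subobject or a quotient, and the objects of size at most a given ordinal form a set.

\begin{proposition}\label{approx}
Let $\cat A$ and $\cat B$ be classes of objects of $\cat K$, with $\cat B$ closed under coproducts. Suppose that every object $Y$ receives a map $S^0Y\to Y$, with $S^0Y\in\cat B$, through which all maps from objects of $\cat A$ to $Y$ factor. Then there are a functor $S\colon\cat K\to\cat K$ and a natural transformation $t\colon S\to\mathrm{Id}$ such that the maps $t_Y\colon SY\to Y$ have the same properties.
\end{proposition}

Let $Q(Y)$ be the poset of quotients $x\colon Y\to Y_x$, where $x'\le x$ if $x'$ factors through $x$. Its largest element $1$ is represented by $\id_Y$. We put $|x|=|Y_x|$, and regard $Q(Y)$ as a category with an arrow $x\to x'$ whenever $x'\le x$.

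\begin{definition}
A \emph{system} on $Y$ is a functor $Z\colon Q(Y)\to\cat K$ with values in $\cat B$, together with a natural transformation $v_x\colon Z_x\to Y_x$. Given $F\colon\Ord\to\Ord$, the system is \emph{$F$-bounded} if $|Z_x|\le F(|x|)$ for all $x$.
\end{definition}

\begin{lemma}\label{systems}
There is a nondecreasing function $F\colon\Ord\to\Ord$ such that every $A\in\cat A$ has an $F$-bounded system in which $v_1\colon Z_1\to A$ has a section.
\end{lemma}

The poset $Q(A)$ is not well-founded in general. To make induction possible we use the device behind the $\mu$-strategy of Hardin and Taylor \cite{HardinTaylor}.

\begin{proof}
Choose a well-ordering $\unlhd$ of $Q(A)$ such that $x\unlhd y$ implies $|x|\le|y|$. Let $m(x)$ be the $\unlhd$-least element of $\{y: y\ge x\}$. Then $|m(x)|\le|x|$. Let $\preceq$ be the smallest preorder on $Q(A)$ such that $m(x)\preceq y$ whenever $x\le y$. Since $y'\preceq y$ implies $y'\unlhd y$, this is a well-founded partial order, and $y'\preceq y$ implies $|y'|\le|y|$. Moreover,
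\begin{equation}\label{monotone}
x'\le x\quad\Longrightarrow\quad m(x')\preceq m(x),
\end{equation}
because $x'\le m(x)$.

By recursion along $\preceq$ we define objects $B_y\in\cat B$ and maps $u_y\colon A\to B_y$. Let $w_y\colon A\to W_y$ be the quotient onto the image of
\[
\bigl(y,(u_{y'})_{y'\prec y}\bigr)\colon A\longrightarrow A_y\times\prod_{y'\prec y}B_{y'}.
\]
Put $B_y=S^0W_y$, and let $u_y$ be a lift of $w_y$ along $B_y\to W_y$. Composing $B_y\to W_y$ with the projections gives maps $c_y\colon B_y\to A_y$ and $b_{yy'}\colon B_y\to B_{y'}$ such that $c_yu_y=y$ and $b_{yy'}u_y=u_{y'}$. As $w_y$ is an epimorphism, we have:
\begin{itemize}
\item[$(*)$] two parallel maps out of $B_y$ which factor through $B_y\to W_y$, and which agree after composition with $u_y$, are equal.
\end{itemize}
In particular $b_{y'y''}b_{yy'}=b_{yy''}$ for $y''\prec y'\prec y$. With $b_{yy}=\id$, it follows from \eqref{monotone} that $Z_x=B_{m(x)}$ is a functor on $Q(A)$. Let $v_x$ be $c_{m(x)}$ followed by $A_{m(x)}\to A_x$. For $x'\le x$, both composites $Z_x\to A_{x'}$ in the naturality square factor through $W_{m(x)}$, and both give $x'$ when composed with $u_{m(x)}$. Hence $v$ is natural by $(*)$. Also $m(1)=1$ and $v_1u_1=\id_A$.

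It remains to bound the sizes independently of $A$. Let $\theta_\nu$ be an infinite cardinal such that objects of size at most $\nu$ have at most $\theta_\nu$ quotients. Suppose that $|y|\le\nu$. Every $\preceq$-predecessor of $y$ is reached by finitely many steps, each passing from an element $y'$ with $|y'|\le\nu$ to $m(x)$ for some $x\le y'$. So $y$ has at most $\theta_\nu$ predecessors, and its height $\mathrm{ht}(y)$ with respect to $\preceq$ is less than $\theta_\nu^+$.

Define $\Phi_\nu(\xi)$ by recursion on $\xi$ as the supremum of $|S^0W|$, where $W$ runs over the subobjects of products of at most $\theta_\nu$ objects, each of size at most $\nu$ or at most $\Phi_\nu(\eta)$ for some $\eta<\xi$. These $W$ form a set, and $\Phi_\nu$ is nondecreasing. Induction on the height gives $|B_y|\le\Phi_\nu(\mathrm{ht}(y))$ whenever $|y|\le\nu$. Therefore $F(\nu)=\sup_{\mu\le\nu}\Phi_\mu(\theta_\mu^+)$ is as required.
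\end{proof}

\begin{proof}[Proof of Proposition~\ref{approx}]
The $F$-bounded systems $(Z,v)$ on $Y$ form a set. Put
\[
SY=\coprod_{(Z,v)}Z_1\in\cat B,
\]
and let $t_Y$ be given by $v_1$ on the summand indexed by $(Z,v)$.

Let $h\colon Y\to Y'$ be a map. For $x\in Q(Y')$ write $xh=k_x\circ h^*x$, where $h^*x\in Q(Y)$ and $k_x$ is a monomorphism. The map $h^*$ preserves order, $k_x$ is natural in $x$, and $|h^*x|\le|x|$. Thus an $F$-bounded system $Z$ on $Y$ gives an $F$-bounded system $h_*Z$ on $Y'$, with $(h_*Z)_x=Z_{h^*x}$ and structure maps $k_xv_{h^*x}$. Uniqueness of images gives $(gh)^*=h^*g^*$ and $(gh)_*=g_*h_*$.

Let $Sh$ send the summand indexed by $Z$ to the summand indexed by $h_*Z$ by the map $Z_1\to Z_{h^*1}=(h_*Z)_1$. Then $S$ is a functor because each $Z$ is a functor, and $t$ is natural because each $v$ is natural. For $A\in\cat A$, the map $t_A$ has a section $s$ by Lemma~\ref{systems}. Any $g\colon A\to Y$ therefore factors as $t_Y\circ Sg\circ s$.
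\end{proof}

\begin{proof}[Proof of Theorem~\ref{functorial}]
Limits, colimits, monomorphisms and epimorphisms in $\Map\cat C$ are pointwise, so this category satisfies our standing assumptions. Proposition~\ref{approx} with $\cat A=I$ and $\cat B=I\cof$ shows that (2) implies (2F). If (1) holds as well, Chorny's theorem gives a functorial factorization. Conversely, if $f=pi$ with $i\in I\cof$ and $p\in I\inj$, then the morphism $(\id,p)\colon i\to f$ satisfies (2), by the lifting property of $p$.
\end{proof}

\section{Example: A factorization which cannot be made functorial}\label{example}

\begin{proposition}
There is a complete and cocomplete category with a class of maps which satisfies \textup{(1)} and \textup{(2)} but does not generate a functorial weak factorization system.
\end{proposition}

\begin{proof}
Consider the functors $X\colon\Ord\to\Set$ whose transition maps are bijective from some ordinal on. Each is specified, up to isomorphism, by a set of data. They form a locally small category with pointwise limits and colimits. Let $h_\alpha=\Hom(\alpha,-)$ and $I=\{\emptyset\to h_\alpha:\alpha\in\Ord\}$, so that $I\inj$ consists of the pointwise surjections. Condition (1) is trivial. Every object $Y$ receives a pointwise surjection from a small coproduct of objects $h_\alpha$, which gives (2). It also follows that if $\emptyset\to Y$ is in $I\cof$, then $Y$ is a retract of such a coproduct, and so has injective transition maps.

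A functorial factorization would give a functor $P$ and a natural pointwise surjection $q\colon PX\to X$, with every $PX$ having injective transition maps. Choose $e_\alpha\in(Ph_\alpha)(\alpha)$. For $y\in X(\alpha)$, viewed as a map $h_\alpha\to X$, put $\sigma_\alpha(y)=(Py)(e_\alpha)$. Then $\sigma_\alpha\colon X(\alpha)\to(PX)(\alpha)$ is natural in $X$, and $q\sigma_\alpha=\id$.

Take first the terminal object $1$. The colimit of $P1$ is a set, so there are $\alpha<\beta$ such that the transition map sends $\sigma_\alpha(*)$ to $\sigma_\beta(*)$. Now let $X$ be constant with value $\{a,b\}$ below $\beta$, and a single point from $\beta$ on. By naturality with respect to $a,b\colon1\to X$, the elements $\sigma_\alpha(a)$ and $\sigma_\alpha(b)$ have the same image in $(PX)(\beta)$. They are therefore equal, and applying $q$ gives $a=b$, a contradiction.
\end{proof}

Declaring all maps to be weak equivalences turns this example into a model category which is class-cofibrantly generated in the sense of \cite{Chorny} and has no functorial factorizations.

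\section{Preliminaries on the weak Vop\v{e}nka principle}\label{prelim}

A graph is a set with a binary relation. Explicitly, WVP fails if and only if there are graphs $G_\alpha$, for $\alpha\in\Ord$, with exactly one homomorphism $G_\beta\to G_\alpha$ when $\beta\ge\alpha$ and none when $\beta<\alpha$.

\begin{definition}
Let $\mathbf A$ be a class. A cardinal $\kappa$ is \emph{$\mathbf A$-strong} if for every ordinal $\beta$ there is an elementary embedding $j\colon V\to M$ into a transitive class, with critical point $\kappa$, such that $j(\kappa)>\beta$, $V_\beta\subseteq M$ and $j(\mathbf A\cap V_\beta)\cap V_\beta=\mathbf A\cap V_\beta$.
\end{definition}

\begin{theorem}[Wilson \cite{Wilson}]\label{wilson}
WVP holds if and only if for every class $\mathbf A$ there is an $\mathbf A$-strong cardinal.
\end{theorem}

Wilson omits the requirement $j(\kappa)>\beta$ and notes that the resulting notion is the same. The map $s$ in the next lemma is the one he uses to obtain a forward map in an inverse tower of graphs. The additional point here is that for a continuous tower this map is a section.

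\begin{lemma}\label{tower}
Assume WVP. Let $p_{\beta\alpha}\colon Z_\beta\to Z_\alpha$, for $\alpha\le\beta$, be an $\Ord$-indexed inverse tower in a locally presentable category, with $Z_\lambda=\lim_{\alpha<\lambda}Z_\alpha$ at limit ordinals. Let $x_\alpha\colon X\to Z_\alpha$ be a cone. Then for some $\kappa$ the map $p_{\kappa+1,\kappa}$ has a section $s$ with $sx_\kappa=x_{\kappa+1}$.
\end{lemma}

\begin{proof}
A locally presentable category has a full, limit-preserving embedding into $\Set^{\cat D}$ for some small category $\cat D$ \cite[Theorem 1.46]{AR}, so we may work in $\Set^{\cat D}$. Let $\mathbf A$ be the class function
\[
\alpha\longmapsto\bigl(\cat D,X,Z_\alpha,x_\alpha,(p_{\alpha\xi})_{\xi\le\alpha}\bigr),
\]
let $\kappa$ be $\mathbf A$-strong, and let $T$ be the restriction of $\mathbf A$ to $\kappa+2$. Choose $\beta>\kappa+1$ with $T\subseteq V_\beta$, and a corresponding embedding $j$. Both $T$ and $j(T)$ are contained in the function $j(\mathbf A\cap V_\beta)$, and $j(T)$ has domain $j(\kappa)+2$. So $j(T)$ extends $T$.

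For $\alpha<\kappa$ we get $j(T(\alpha))=j(T)(\alpha)=T(\alpha)$. This set has rank less than $j(\kappa)$, so $T(\alpha)\in V_\kappa$ by elementarity. As $j$ is the identity on $V_\kappa$, it fixes $\cat D$, $X$ and the $Z_\alpha$ with $\alpha<\kappa$, together with all their elements.

By elementarity and absoluteness, $j(T)$ describes an inverse tower $(Z'_\alpha,p'_{\alpha\xi})$ in $\Set^{\cat D}$, indexed by $j(\kappa)+2$, with a cone $x'_\alpha$ from $X$. It agrees with the given tower and cone up to the index $\kappa+1$. The assignment $z\mapsto j(z)$ is a map $Z_\kappa\to j(Z_\kappa)=Z'_{j(\kappa)}$, which is natural because $j$ fixes the morphisms of $\cat D$. Define
\[
s\colon Z_\kappa\to Z_{\kappa+1},\qquad s(z)=p'_{j(\kappa),\kappa+1}(j(z)).
\]
For $\alpha<\kappa$ we have
\[
p_{\kappa+1,\alpha}\,s(z)=p'_{j(\kappa),\alpha}(j(z))=j(p_{\kappa\alpha}(z))=p_{\kappa\alpha}(z).
\]
Since $Z_\kappa=\lim_{\alpha<\kappa}Z_\alpha$, it follows that $p_{\kappa+1,\kappa}s=\id$. Finally, if $a$ is an element of $X$, then $j(x_\kappa(a))=x'_{j(\kappa)}(a)$, and hence $sx_\kappa(a)=x_{\kappa+1}(a)$.
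\end{proof}

\section{Proof of the unrestricted small object argument}\label{proof2}

In this section we assume WVP, and $(\cat L,\cat R)$ is a saturated pair in a locally presentable category $\cat C$. We first construct factorizations by an inverse tower, and then make them functorial.

\begin{proposition}\label{existence}
Every map in $\cat C$ factors as a map in $\cat L$ followed by a map in $\cat R$.
\end{proposition}

\begin{proof}
Suppose that $f\colon X\to Y$ has no such factorization. We construct a tower and a cone as in Lemma~\ref{tower}, with $Z_0=Y$, $x_0=f$ and all $p_{\alpha+1,\alpha}\in\cat R$. At limit ordinals we take limits.

Suppose that the tower is defined up to $Z_\alpha$. The class $\cat R$ is closed under inverse transfinite composition, so $p_{\alpha0}\in\cat R$. Since $f=p_{\alpha0}x_\alpha$, we have $x_\alpha\notin\cat L$. Choose a map $r\colon U\to U'$ in $\cat R$ and a square $(a,b)\colon x_\alpha\to r$ without a diagonal. Let $Z_{\alpha+1}=Z_\alpha\times_{U'}U$, let $p_{\alpha+1,\alpha}\in\cat R$ be the projection, and let $x_{\alpha+1}=(x_\alpha,a)$. A section $s$ of $p_{\alpha+1,\alpha}$ with $sx_\alpha=x_{\alpha+1}$ would give a diagonal in the chosen square. So there is no such section for any $\alpha$, contrary to Lemma~\ref{tower}.
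\end{proof}

Let $\cat K$ be a skeleton of $\Map\cat C$. It is locally presentable, so it satisfies the assumptions of Section~\ref{proof1} \cite[Chapter 1]{AR}. Let $\cat K_\nu$ be the small full subcategory of objects of size less than $\nu$. For $f,g\in\cat K$, let $\Hom_\nu(f,g)$ be the set of morphisms $f\to g$ whose image lies in $\cat K_\nu$.

\begin{lemma}\label{coend}
Composition induces a bijection
\[
\int^{a\in\cat K_\nu}\Hom(f,a)\times\Hom(a,g)\longrightarrow\Hom_\nu(f,g).
\]
\end{lemma}

\begin{proof}
Let $p\colon f\to a$ and $q\colon a\to g$ with $a\in\cat K_\nu$. Take image factorizations $p=me$ and $qm=m'e'$. Both images lie in $\cat K_\nu$, which is closed under subobjects and quotients. In the coend, $(p,q)$ is identified with $(e,qm)$ and then with $(e'e,m')$, which is the image factorization of $qp$. So the map is well defined and injective. It is clearly surjective.
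\end{proof}

Fix $\nu$, and let $\Lan$ and $\Ran$ denote the pointwise Kan extensions along $\cat K_{\nu+1}\subseteq\cat K$ of functors with values in $\cat C$.

\begin{lemma}\label{step}
Let $\phi\colon X\to Y$ be a map in $\cat C^{\cat K_{\nu+1}}$ which is invertible on $\cat K_\nu$. Then $\phi$ factors as $X\xrightarrow{u}N\xrightarrow{r}Y$, where $u$ and $r$ are invertible on $\cat K_\nu$, and where $(\Lan u)(f)\in\cat L$ and $(\Ran r)(f)\in\cat R$ for every $f\in\cat K$.
\end{lemma}

\begin{proof}
Let $\cat L'$ be the class of maps $u$ in $\cat C^{\cat K_{\nu+1}}$ which are invertible on $\cat K_\nu$ and satisfy $(\Lan u)(g)\in\cat L$ for all $g\in\cat K$. The evaluation functors and the functors $(\Lan-)(g)$ have right adjoints. Both $\cat L$ and the class of isomorphisms of $\cat C$ are defined by left lifting properties. By adjunction, $\cat L'=P\proj$ for a class $P$, so $(\cat L',\cat L'\inj)$ is a saturated pair. The category $\cat C^{\cat K_{\nu+1}}$ is locally presentable, and Proposition~\ref{existence} gives $\phi=ru$ with $u\in\cat L'$ and $r\in\cat L'\inj$. Since $\phi$ and $u$ are invertible on $\cat K_\nu$, so is $r$.

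Fix $f\in\cat K$ and a map $l\colon B\to B'$ in $\cat L$. We must solve every lifting problem of $l$ against $(\Ran r)(f)$. Let $H_0\subseteq H$ be the restrictions to $\cat K_{\nu+1}$ of $\Hom_\nu(f,-)\subseteq\Hom(f,-)$. Writing copowers with a dot, it is equivalent to solve every lifting problem of $H\cdot l\colon H\cdot B\to H\cdot B'$ against $r$.

By Lemma~\ref{coend}, $H_0$ is the left Kan extension of the restriction of $H$ to $\cat K_\nu$. As $r$ is invertible on $\cat K_\nu$, maps from $H_0\cdot B$ and $H_0\cdot B'$ lift uniquely along $r$. Our problem therefore extends to a lifting problem against $r$ of the map
\[
w\colon\; H_0\cdot B'\amalg_{H_0\cdot B}H\cdot B\longrightarrow H\cdot B',
\]
and it suffices to show that $w\in\cat L'$. This map is invertible on $\cat K_\nu$, where $H_0=H$. By Lemma~\ref{coend} and the transitivity of Kan extensions, $(\Lan w)(g)$ is the map
\[
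\Hom_\nu(f,g)\cdot B'\amalg_{\Hom_\nu(f,g)\cdot B}\Hom_{\nu+1}(f,g)\cdot B\longrightarrow\Hom_{\nu+1}(f,g)\cdot B'
\]
induced by $l$ and the inclusion $\Hom_\nu(f,g)\subseteq\Hom_{\nu+1}(f,g)$. It is the coproduct of an identity map with one copy of $l$ for each element of $\Hom_{\nu+1}(f,g)\setminus\Hom_\nu(f,g)$. Hence it lies in $\cat L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, \textup{(a)}$\Rightarrow$\textup{(b)}]
We approach the factorization from both ends, in the manner of Reedy's induction. We construct functors $X_\nu,Y_\nu\colon\cat K\to\cat C$ and a commutative diagram
\[
X_0\to X_1\to\dots\to X_\nu\xrightarrow{\ \phi_\nu\ }Y_\nu\to\dots\to Y_1\to Y_0,
\]
where $X_0$ and $Y_0$ are the domain and codomain functors and $\phi_0(f)=f$. It will have the following properties.
\begin{itemize}
\item The map $X_\nu\to X_{\nu+1}$ is pointwise in $\cat L$, and $Y_{\nu+1}\to Y_\nu$ is pointwise in $\cat R$.
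\item These two maps and $\phi_\nu$ are invertible on $\cat K_\nu$.
\end{itemize}
At a limit ordinal $\lambda$ take the colimit of the $X_\nu$ and the limit of the $Y_\nu$. The induced map $\phi_\lambda$ is invertible on $\cat K_\lambda=\bigcup_{\nu<\lambda}\cat K_\nu$.

Given $\phi_\nu$, apply Lemma~\ref{step} to its restriction $X\to Y$ to $\cat K_{\nu+1}$, and put
\[
X_{\nu+1}=X_\nu\amalg_{\Lan X}\Lan N,\qquad Y_{\nu+1}=Y_\nu\times_{\Ran Y}\Ran N.
\]
The new transition maps are a pushout of $\Lan u$ and a pullback of $\Ran r$, so they are pointwise in $\cat L$ and $\cat R$ respectively. On $\cat K_{\nu+1}$ they are isomorphic to $u$ and $r$. Define $\phi_{\nu+1}$ by the four components
\[
X_\nu\to Y_\nu,\qquad X_\nu\to\Ran N,\qquad\Lan N\to Y_\nu,\qquad\Lan N\to\Ran N,
\]
which are $\phi_\nu$ and the transposes of $u$, $r$ and $\id_N$. Each compatibility condition concerns maps out of a left Kan extension or into a right Kan extension. It can thus be checked on $\cat K_{\nu+1}$, where it follows from the factorization $ru$. On $\cat K_{\nu+1}$ the map $\phi_{\nu+1}$ is isomorphic to $\id_N$, as required.

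Although $\cat K$ is large, this is an ordinary recursion on sets. The data $(N,u,r)$ chosen at each stage form a set, and the functors $X_\nu$ and $Y_\nu$ are defined uniformly from the earlier data, using chosen limits and colimits.

For each $f$, all the maps between the objects $X_\nu(f)$ and $Y_\nu(f)$ with $\nu>|f|$ are isomorphisms. The common value $E(f)$ is a functor of $f$, and $X_0\to E\to Y_0$ is a functorial factorization. At $f$, the first map is a transfinite composite of maps in $\cat L$, and the second is an inverse transfinite composite of maps in $\cat R$. Take $(\cat L,\cat R)=(I\cof,I\inj)$ to obtain (b).
\end{proof}

\begin{remark}
There is no analogue for topological spaces, whatever large cardinals exist. By \cite{TAR}, two reflective subcategories of spaces can have a non-reflective intersection $\cat D$. Let $I$ consist of all maps to which every object of $\cat D$ is orthogonal. This class contains the reflection maps of both subcategories and is closed under codiagonals, so $Z\to1$ is in $I\inj$ only if $Z\in\cat D$. Maps between objects of $\cat D$ are in $I\inj$, and lifting against $W\to1$ and $W\to W\times W$ for $W\in\cat D$ gives $I\cof=I$. Factorizations of the maps $X\to1$ would therefore be reflections onto $\cat D$.
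\end{remark}

\section{Examples: The weak Vop\v{e}nka principle is necessary}\label{necessity}

Assume that WVP fails, and fix graphs $G_\alpha$ as in Section~\ref{prelim}. They are nonempty, since there is no map $G_\alpha\to G_{\alpha+1}$. We refute (c), (d) and (e) in a single category, which completes the proof of Theorem~\ref{main}.

A \emph{bigraph} is a set with two binary relations, called red and blue edges. We regard $G_\alpha$ as a bigraph whose given edges are red and in which all pairs, including loops, are blue edges. This does not change the maps between the $G_\alpha$.

An object $X$ of the category $\cat G$ consists of a set of \emph{points}, an arbitrary binary relation $\sqsubset$ on the points (read ``below''), and a bigraph $X_p$, the \emph{fibre}, for each point $p$. A map $f\colon X\to Y$ consists of a $\sqsubset$-preserving function on points and maps $X_p\to Y_{f(p)}$ of bigraphs. This is the category of models of a finitary universal Horn theory with two sorts, so it is locally finitely presentable.

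The \emph{level} $\ell(p)$ of a point is the least $\xi$ such that $G_\xi$ maps to $X_p$, or $\infty$ if there is none. Maps do not increase levels. An \emph{extension} of $U$ is an inclusion $U\to U'$ which adds new points, changes neither the old fibres nor the relation between old points, and puts no new point below an old one.

Let $A_\alpha$ have as points the ordinals $\xi<\alpha$ in their strict order, with fibre $G_\xi$ at $\xi$. Let $D_\beta$ be $A_{\beta+1}$ with the additional relation $\beta\sqsubset\beta$. In both objects the point $\xi$ has level $\xi$.

\begin{lemma}\label{gap}
There is exactly one map $A_\alpha\to D_\beta$. No object receives a map from every $A_\alpha$ and also maps to every $D_\beta$.
\end{lemma}

\begin{proof}
The function $\xi\mapsto\min(\xi,\beta)$ underlies a unique map. For any map $g$, levels give $g(\xi)\le\min(\xi,\beta)$, and preservation of $\sqsubset$ gives $g(\xi)\ge\min(\xi,\beta)$ by induction on $\xi$. This proves the first claim. A composite $A_\beta\to Z\to D_\beta$ is therefore injective on points, which is impossible for large $\beta$.
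\end{proof}

\begin{proposition}
The class $I_1=\{\emptyset\to A_\alpha:\alpha\in\Ord\}$ satisfies \textup{(1)} but does not generate a weak factorization system.
\end{proposition}

\begin{proof}
Condition (1) is trivial, and each $D_\beta\to1$ is in $I_1\inj$. In a factorization $\emptyset\to Z\to1$, the object $Z$ would receive every $A_\alpha$ and map to every $D_\beta$.
\end{proof}

Let $I_2$ consist of the extensions by a single point $h$ for which there is an ordinal $\delta$, called a \emph{degree}, such that the fibre of $h$ maps to $G_\delta$ and all points below $h$ are old points of level less than $\delta$.

\begin{proposition}
The class $I_2$ satisfies \textup{(2F)} but does not generate a weak factorization system.
\end{proposition}

\begin{proof}
By Theorem~\ref{functorial} it suffices to verify (2). Given $f\colon U\to Y$, choose $\gamma$ greater than all levels other than $\infty$ of points of $U$. For $\xi\le\gamma$ and a point $y$ of $Y$, let $i_{\xi,y}\in I_2$ extend $U$ by a point with fibre $Y_y\times G_\xi$, lying above exactly those $u$ with $\ell(u)<\xi$ and $f(u)\sqsubset y$. Sending the new point to $y$ defines $i_{\xi,y}\to f$. If $i\in I_2$ has degree $\delta$, then a morphism $i\to f$ sending the new point to $y$ factors through $i_{\min(\delta,\gamma),y}$. So we may take $S(f)=\coprod i_{\xi,y}$.

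Each $D_\beta\to1$ is in $I_2\inj$: the new point of an extension of degree $\delta$ can be sent to $\min(\delta,\beta)$. On the other hand, the maps $A_\alpha\to A_{\alpha+1}$ are in $I_2$, so all maps $\emptyset\to A_\alpha$ are in $I_2\cof$. A factorization of $\emptyset\to1$ would again contradict Lemma~\ref{gap}.
\end{proof}

For the last example we insert increasing chains between consecutive graphs $G_{\gamma+1}$ and $G_\gamma$. For $2\le\eta<\aleph_\gamma$, let $G_\gamma[\eta]$ be the bigraph on $G_\gamma\times\eta$ in which the pair $((g,i),(g',i'))$ is red if $(g,g')$ is red, and blue if $i<i'$. Put $N_{\gamma,\eta}=G_{\gamma+1}\amalg G_\gamma[\eta]$. Then:
\begin{enumerate}
\item[(i)] there are maps $G_{\gamma+1}\to N_{\gamma,\eta}\to G_\gamma$, but no map $G_\gamma\to N_{\gamma,\eta}$;
\item[(ii)] there is a map $N_{\gamma,\eta}\to N_{\gamma,\eta'}$ if and only if $\eta\le\eta'$.
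\end{enumerate}
The maps asserted to exist are evident. For the rest, $G_\gamma$ and $G_\gamma[\eta]$ are connected by blue edges. Neither maps to $G_{\gamma+1}$, since both contain a copy of the red graph $G_\gamma$. So a map from either of them to $N_{\gamma,\eta'}$ lands in $G_\gamma[\eta']$. That bigraph has no blue loops, and a map $G_\gamma[\eta]\to G_\gamma[\eta']$ yields a strictly increasing function $\eta\to\eta'$.

A point has \emph{type} $(\gamma,\eta)$ if its fibre maps to and from $N_{\gamma,\eta}$. Such a point has level $\gamma+1$, and its type is unique. Let $I_3$ consist of the extensions for which there is a \emph{degree} $\gamma$ such that the new points have pairwise distinct types $(\gamma,\eta)$, and every old point below a new one has level at most $\gamma$.

\begin{proposition}
The class $I_3$ generates a weak factorization system which has no functorial factorization.
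\end{proposition}

\begin{proof}
Let $f\colon U\to Y$ be a map. A \emph{$\xi$-label} is a partial function $\varphi$ from the interval $[2,\aleph_\xi)$ to the points of $Y$ such that $N_{\xi,\eta}$ maps to $Y_{\varphi(\eta)}$ whenever $\varphi(\eta)$ is defined. To \emph{attach} $\varphi$ to an object over $Y$, add for each such $\eta$ a point $h_\eta$ over $\varphi(\eta)$ with fibre $Y_{\varphi(\eta)}\times N_{\xi,\eta}$. Declare $p\sqsubset h_\eta$ if $p$ is a new point or an old point of level at most $\xi$, and the image of $p$ in $Y$ is below $\varphi(\eta)$. The point $h_\eta$ has type $(\xi,\eta)$, so this is a map in $I_3$ of degree $\xi$.

Choose $\gamma$ such that $Y$ has at most $\aleph_\gamma$ points and all levels other than $\infty$ in $U$ and $Y$ are at most $\gamma$. Starting from $U$, attach one at a time all $\xi$-labels with $\xi<\gamma$, in order of increasing $\xi$. Finally attach a single $\gamma$-label $\psi$ which takes each point of $Y$ of level at most $\gamma$ as its value on an unbounded subset of $\aleph_\gamma$. Such a label exists by (i) and the choice of $\gamma$. We obtain $U\to Z\to Y$, with the first map in $I_3\cof$.

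Consider a lifting problem against $Z\to Y$ of a map $T\to T'$ in $I_3$ of degree $\xi$, given by $a\colon T\to Z$ and $b\colon T'\to Y$. Let $k_\eta$ denote the new point of type $(\xi,\eta)$, when there is one.

If $\xi<\gamma$, then $\varphi(\eta)=b(k_\eta)$ is a $\xi$-label. Send $k_\eta$ to the point $h_\eta$ attached for $\varphi$, using $b$ and a map to $N_{\xi,\eta}$ on the fibre. If $t\sqsubset k_\eta$ with $t$ in $T$, then $a(t)$ has level at most $\xi$. So $a(t)$ was present before any $\xi$-label was attached, and $a(t)\sqsubset h_\eta$. Relations between new points are preserved as well.

If $\xi\ge\gamma$, then $b(k_\eta)$ has level other than $\infty$, hence at most $\gamma$. By (i), (ii) and the choice of $\psi$, there is $\eta'$ such that $\psi(\eta')=b(k_\eta)$ and $N_{\xi,\eta}$ maps to $N_{\gamma,\eta'}$. Send $k_\eta$ to the point $h_{\eta'}$ attached for $\psi$. Every point of $Z$ of level other than $\infty$ either has level at most $\gamma$ or was attached for $\psi$, so relations are again preserved. Thus $Z\to Y$ is in $I_3\inj$, and we have a weak factorization system.

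Now let $Y$ have two points, with all pairs related and with terminal fibres. A functorial factorization would give $\emptyset\to Z\to Y$ and an automorphism $\tau$ of $Z$ over the automorphism of $Y$ which exchanges the two points. Apply the construction above to the map $\emptyset\to Z$. As this map is in $I_3\cof$, the resulting map $Z'\to Z$ has a section $s$. The fibres at $z$ and $s(z)$ map to each other. So every point $z$ of $Z$ has a type, equal to that of $s(z)$, and the levels in $Z$ are bounded by some ordinal $\delta$.

Extend $Z$ by one point with fibre $N_{\delta,2}$, lying above all the old points. This extension is in $I_3$, and $Z\to Y$ extends over it. Lifting gives a point $z$ of $Z$ above all points of $Z$. The point $\tau z$ has the same property and the same type, and $\tau z\ne z$. Then $s(z)\sqsubset s(\tau z)\sqsubset s(z)$, so these two points of $Z'$ were attached at the same step. But distinct points attached at the same step have distinct types, a contradiction.
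\end{proof}

\section{Applications: Bousfield localizations and cotorsion pairs}\label{applications}

Let $\Sigma$ be a class of maps in a model category $\cat M$, and let $\map(-,-)$ denote a homotopy function complex. A fibrant object $W$ is \emph{local} if $\map(g,W)$ is a weak equivalence for all $g\in\Sigma$. A map $g$ is a \emph{local equivalence} if $\map(g,W)$ is a weak equivalence for all local $W$. The \emph{left Bousfield localization} at $\Sigma$, if it exists, is the model structure with the same cofibrations whose weak equivalences are the local equivalences. Right localizations are dual, and they include localizations at classes of objects \cite[Chapters 3 and 5]{Hirschhorn}.

\begin{theorem}\label{bousfield}
Assume WVP, and let $\cat M$ be a model category whose underlying category is locally presentable. If $\cat M$ is left proper, then its left Bousfield localization at every class of maps exists. If $\cat M$ is right proper, then its right Bousfield localization at every class of maps exists. These model structures have functorial factorizations.

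Conversely, either existence statement, even restricted to proper combinatorial model categories, implies WVP.
\end{theorem}

\begin{proof}
By Theorem~\ref{main}, $\cat M$ has functorial factorizations. We use the following facts from \cite[Chapters 16 and 17, and Proposition 13.2.1]{Hirschhorn}.
\begin{enumerate}
\item[(H1)] Every map $g$ has a cosimplicial resolution $A^\bullet\to B^\bullet$ which is a Reedy cofibration. Its relative latching maps $g_n$ are cofibrations, and $g_0$ is a cofibrant approximation to $g$. For a fibration $p\colon X\to Y$, the map
\[
\cat M(B^\bullet,X)\to\cat M(A^\bullet,X)\times_{\cat M(A^\bullet,Y)}\cat M(B^\bullet,Y)
\]
is a Kan fibration, which is trivial if and only if $p$ has the right lifting property with respect to all $g_n$. For $Y=1$ it is a model of $\map(g,X)$.
\item[(H2)] A fibrant object $W$ has a simplicial resolution $W_\bullet$. If a cofibration $i$ between cofibrant objects has the left lifting property with respect to the matching maps $W_n\to M_nW_\bullet$, then $\map(i,W)$ is a weak equivalence. The matching maps are fibrations, and $M_nW_\bullet\to1$ is a finite composite of pullbacks of matching maps of degree less than $n$.
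\item[(H3)] If $\cat M$ is left proper, $g$ is a cofibration and $p$ is a fibration, and if $g_0$ has the left lifting property with respect to $p$, then so does $g$.
\end{enumerate}

Suppose that $\cat M$ is left proper. Let $P$ be the class of fibrations between local objects, and let $J$ be the class of cofibrations in $P\proj$. It is defined by a left lifting property and contains the trivial cofibrations. By Theorem~\ref{main}, $(J,J\inj)$ is a functorial weak factorization system. We show that $J$ is the class of cofibrations which are local equivalences.

If $g$ is a local equivalence, then (H1) and the two-out-of-three property give $g_n\in J$ for all $n$. By (H3), every cofibration which is a local equivalence lies in $J$. Taking $g\in\Sigma$, we also see from (H1) that $W\to1$ is in $J\inj$ if and only if $W$ is local.

Let $W$ be local. Each $W_n$ is fibrant and weakly equivalent to $W$, hence local. By induction on $n$, the map $M_nW_\bullet\to1$ is in $J\inj$, so that the $n$th matching map is in $P$. By (H2), every map in $J$ between cofibrant objects is a local equivalence.

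Next, every object $A$ has a map $\lambda_A\colon A\to LA$ in $J$ which is a local equivalence with local target. Indeed, take a cofibrant approximation $\tilde A\to A$ and a map $\tilde A\to Z$ in $J$ with $Z$ local. The latter is a local equivalence by the previous paragraph. By left properness, $Z\to A\amalg_{\tilde A}Z$ is a weak equivalence. Follow $A\to A\amalg_{\tilde A}Z$ by a trivial cofibration to a fibrant object to obtain $\lambda_A$.

Now let $i\colon A\to B$ be any map in $J$. Lifting gives $k\colon LA\to LB$ with $k\lambda_A=\lambda_Bi$. Write $k=pe$, with $e$ a trivial cofibration and $p$ a fibration. Then $p\in P$. The map $\lambda_Bi=p(e\lambda_A)$ lies in $J$, so it is a retract of the local equivalence $e\lambda_A$. Hence $i$ is a local equivalence, and $J$ is as claimed.

It remains to see that a local equivalence $p\in J\inj$ is a trivial fibration. Write $p=qi$ with $i$ a cofibration and $q$ a trivial fibration. Then $i$ is a local equivalence, so $i\in J$ and $p$ is a retract of $q$. This establishes the left localization. About the underlying category we used only that saturated pairs are functorial weak factorization systems. This is self-dual, so the right localization exists by duality.

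For the converse, suppose that WVP fails. Give $\cat G$ the proper combinatorial model structure in which all maps are cofibrations and fibrations and the weak equivalences are the isomorphisms. Its function complexes are the hom-sets. In a left localization at $I_1$ the objects $D_\beta$ would be local, by Lemma~\ref{gap}. A fibrant replacement of $\emptyset$ would then receive every $A_\alpha$ and map to every $D_\beta$. In a right localization at the objects $A_\alpha$ the maps $D_\beta\to1$ would be trivial fibrations, and a cofibrant replacement of $1$ would have the same two properties. Both contradict Lemma~\ref{gap}.
\end{proof}

A \emph{cotorsion pair} over a ring $R$ is a pair $(\cat A,\cat B)$ of classes of modules, each the full $\Ext^1$-orthogonal of the other, with $\Ext^1(\cat A,\cat B)=0$. It is \emph{complete} if every module $M$ fits into an exact sequence $0\to B\to A\to M\to0$ with $A\in\cat A$ and $B\in\cat B$. By Salce's lemma \cite{Salce}, this is equivalent to the dual condition.

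\begin{theorem}\label{salce}
Assume WVP. Then every cotorsion pair over every ring is complete, and the sequences above can be chosen functorially in $M$.
\end{theorem}

\begin{proof}
Let $I$ be the class of inclusions $K\to F$ with $F$ free and $F/K\in\cat A$. Factor $0\to M$ functorially as $0\to A\xrightarrow{p}M$, by Theorem~\ref{main}. Since $0\to R$ is in $I$, the map $p$ is onto. Let $B$ be its kernel. Then $B\to0$ is in $I\inj$, which says that $\Ext^1(F/K,B)=0$ for all $K\to F$ in $I$. Hence $B\in\cat B$.

Every epimorphism $q$ with kernel $B'\in\cat B$ is in $I\inj$. Indeed, in a lifting problem for $K\to F$ first lift $F$ along $q$. The error on $K$ is a map $K\to B'$, which extends to $F$ because $\Ext^1(F/K,B')=0$, and this extension corrects the lift. As $0\to A$ is in $I\cof$, every such epimorphism onto $A$ splits. Hence $A\in\cat A$.
\end{proof}

\end{document}
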